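\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Ce}{\mathcal C}
\newcommand{\LL}{\mathrm L}

\begin{document}

\title[Abstract Ces\`aro spaces of Dirichlet series]
{Abstract Ces\`aro spaces of Dirichlet series and their multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h(\Ce X)$ be the space of Dirichlet series whose coefficients have absolute Ces\`aro means in a Banach sequence lattice $X$. We prove that its multiplier algebra always embeds contractively in the Wiener algebra of Dirichlet series shifted to an explicit abscissa $\sigma_X$, and we characterize equality. For superreflexive $X$, no other weighted Wiener algebra can be the multiplier algebra. In general the multiplier algebra is not solid, but the moduli of the coefficients determine it up to a factor $\sqrt{\log\log n}$, and this factor is optimal.
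\end{abstract}

\maketitle

\section{Introduction}

Hedenmalm, Lindqvist and Seip \cite{HLS} showed that the multipliers of the Hilbert space of Dirichlet series with square summable coefficients are the Dirichlet series which are bounded on $\Re s>0$. The same algebra, possibly translated, appears for the Hardy spaces of Bayart \cite{Ba} and for large families of weighted Hilbert spaces studied by McCarthy \cite{Mc}, Stetler \cite{St} and Sahu \cite{Sa}.

A different answer was found by Bueno-Contreras, Curbera and Delgado for the space $\h(ces_p)$ of Dirichlet series with coefficients in the Ces\`aro sequence space $ces_p$, where $1<p<\infty$ and $1/p+1/q=1$. Writing $\A^r$ for the space of series $\sum a_nn^{-s}$ with $\sum|a_n|n^{-r}<\infty$, their main theorem \cite[Theorem 4.8]{BCD} is the isometric identity
\begin{equation}\label{BCD}
\M(\h(ces_p))=\A^{1/q}.
\end{equation}
For Taylor series, Curbera and Ricker had earlier obtained the Wiener algebra of the disc \cite{CR1,CR2}. The proof of \eqref{BCD} rests on explicit test functions, adapted to $\ell^p$ and estimated through the Prime Number Theorem. We know of no later extension of \eqref{BCD}.

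Here $\ell^p$ is replaced by an arbitrary Banach sequence lattice $X$, that is, $ces_p$ is replaced by the abstract Ces\`aro space $\Ce X$; see \cite{LM}. We only ask that the resulting space $\h(\Ce X)$ be non-zero and consist of somewhere convergent series. Let $\M$ be its multiplier algebra.

Section \ref{S2} fixes notation. In Section \ref{S3} we attach to $X$ the numbers
\[
\mu_n:=\|n^{-s}\|_\M,\qquad \sigma_X:=-\lim_{n\to\infty}\frac{\log\mu_n}{\log n},
\]
and compute them for weighted $\ell^p$ spaces and for rearrangement invariant spaces.

Section \ref{S4} contains the extension of \eqref{BCD}. For every $X$ and every multiplier $f=\sum a_nn^{-s}$,
\[
\sum_{n=1}^\infty|a_n|n^{-\sigma_X}\le\|f\|_\M .
\]
The abscissa is optimal, and $\M=\A^{\sigma_X}$ exactly when $\mu_n=O(n^{-\sigma_X})$ (Theorem \ref{main}). The case $X=\ell^p$ is \eqref{BCD}, and the proof uses nothing about the distribution of primes. When $\mu_n\ne O(n^{-\sigma_X})$, the natural guess is that $\M$ is the Wiener algebra with weight $(\mu_n)$. We prove that this \emph{never} happens if $X$ is superreflexive (Theorem \ref{rigid}). This determines all the weighted spaces $ces_p(w)$, $1<p<\infty$, whose multiplier algebra is a weighted Wiener algebra.

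One might still expect $\M$ to be solid, so that membership depends only on $(|a_n|)$. Section \ref{S5} shows that this is false, and by exactly how much. For the weights $w_n=(\log en)^\alpha$ there are three regimes (Theorem \ref{three}):
\[
\M(\h(ces_p(w)))\quad
\begin{cases}
\text{equals }\A^{1/q} & \text{if }\alpha\le0,\\
\text{is not solid} & \text{if }0<\alpha\le p-1,\\
\text{equals }\h(ces_p(w)) & \text{if }\alpha>p-1.
\end{cases}
\]
Nevertheless, for every $X$,
\[
\sum_{n} a_nn^{-s}\in\M\quad\Longrightarrow\quad
4^{-s}\sum_{n}\frac{|a_n|}{\sqrt{\log\log(n+15)}}\,n^{-s}\in\M
\]
(Theorem \ref{loglog}). The monomial $4^{-s}$ can be omitted under a doubling condition, which holds in all rearrangement invariant spaces. For the spaces $ces_p(w)$ the exponent $1/2$ can be replaced by $\min\{1/2,1/q\}$, and the resulting factor is optimal for each $p$ (Theorem \ref{sharp}). We do not obtain an exact description of $\M$ when it is not solid.

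Two ideas are taken from \cite{BCD}: testing a multiplier on series supported on integers without small prime factors, and projecting onto integers without large prime factors. The passage to dyadic blocks is the blocking technique of Grosse-Erdmann \cite{GE}, developed for abstract Ces\`aro spaces by Kiwerski and Tomaszewski \cite{KT}. Producing fixed vectors of a positive operator from Abel means in an ultrapower is a familiar device of Perron--Frobenius theory; see \cite[Chapter V]{Sc}.

\section{Preliminaries}\label{S2}

Dirichlet series are multiplied formally, by Dirichlet convolution of the coefficients. For $f=\sum_{n\ge1}a_nn^{-s}$ we put
\[
f^*:=\sum_{n}|a_n|n^{-s},\qquad S_f(x):=\sum_{n\le x}|a_n|.
\]
We write $f\ge0$ if $f=f^*$, and $f\prec g$ if $S_f(x)\le S_g(x)$ for all $x$. For a positive sequence $\nu$, the \emph{weighted Wiener space} $\A(\nu)$ is defined by the norm $\sum|a_n|\nu_n$; thus $\A^r=\A((n^{-r}))$. The dyadic blocks are $I_j:=\N\cap(2^{j-1},2^j]$ for $j\ge0$, and the \emph{block sums} of $f$ are the numbers $\sum_{n\in I_j}|a_n|$.

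A \emph{Banach sequence lattice} is a Banach space $X$ of complex sequences, containing the finitely supported ones, with two properties. First, $|y|\le|x|$ implies $\|y\|_X\le\|x\|_X$. Second, $\|x\|_X=\sup_N\|x\chi_{[1,N]}\|_X$ for every sequence $x$ (the Fatou property). Here and below, the norm of an object outside the space is $\infty$.

A Banach space is \emph{superreflexive} if its ultrapowers are reflexive. Uniformly convex spaces are superreflexive, and the property passes to isomorphs, closed subspaces and finite direct sums. An ultrapower of a Banach lattice is a Banach lattice, and lattice homomorphisms induce lattice homomorphisms on it; see \cite{He}. A reflexive Banach lattice has order continuous norm, so that increasing order bounded sequences converge \cite[Section 2.4]{MN}.

The letter $\ell$, without an exponent, denotes a prime. An integer is \emph{$y$-smooth} if it has no prime factor larger than $y$. In Section \ref{S5} we use the estimates of Chebyshev and Mertens,
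\[
\#\{\ell\in I_{j+1}\}\gtrsim \frac{2^j}{j+1}\quad(j\ge0),\qquad
\sum_{\ell\le x}\frac{\log\ell}{\ell}=\log x+O(1),
\]
and Khintchine's inequality $\E|\sum\varepsilon_jz_j|\gtrsim(\sum|z_j|^2)^{1/2}$ for independent random signs $\varepsilon_j$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants which may depend on the space under study. Whenever $1<p<\infty$ is given, $q$ is its conjugate exponent.

\section{The space of Dirichlet series $\h(\Ce X)$}\label{S3}

Let $\Ce$ be the Ces\`aro operator, $(\Ce a)_n=\frac1n\sum_{k\le n}a_k$. The Banach space $\h(\Ce X)$ consists of the series $f=\sum a_nn^{-s}$ for which
\[
\|f\|:=\big\|\Ce|a|\big\|_X=\big\|(S_f(n)/n)_{n\ge1}\big\|_X<\infty.
\]
\emph{We always assume that $\h(\Ce X)\neq\{0\}$ and that each of its elements converges at some point.} The first condition is equivalent to $\mathbf 1\in\h(\Ce X)$. The second gives
\begin{equation}\label{poly}
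\|n^{-s}\|\gtrsim n^{-K}\quad\text{for some }K.
\end{equation}
Indeed, otherwise there are $n_1<n_2<\cdots$ with $\|n_i^{-s}\|\le n_i^{-i}$, and $\sum_i n_i^{i-2}n_i^{-s}$ is an everywhere divergent element of the space.

Let $\M=\M(\h(\Ce X))$ be the set of series $f$ with $fg\in\h(\Ce X)$ for all $g\in\h(\Ce X)$. The coefficient functionals are continuous, so the closed graph theorem makes $\M$ a Banach algebra under the operator norm $\|\cdot\|_\M$. It is continuously contained in $\h(\Ce X)$.

Clearly $f\prec g$ implies $\|f\|\le\|g\|$. For $g=\sum b_mm^{-s}$ we have $S_{fg}(x)\le\sum_m|b_m|S_f(x/m)$, with equality if $f,g\ge0$. Hence
\begin{equation}\label{mono}
f\prec h,\quad h\ge0\qquad\Longrightarrow\qquad\|f\|_\M\le\|h\|_\M,
\end{equation}
and the multiplier norm of a series $h\ge0$ can be tested on series $g\ge0$. In particular, $\M$ is solid if and only if $f\in\M$ implies $f^*\in\M$.

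\begin{lemma}\label{aver}
Let $h_\xi$ be a random Dirichlet series with $\|h_\xi\|\le M$. If $S_h(n)\le\E S_{h_\xi}(n)$ for all $n$, then $\|h\|\le M$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality to the vectors $(S_{h_\xi}(n)/n)_{n\le N}$, and then the Fatou property.
\end{proof}

\begin{proposition}\label{index}
The sequence $\mu_n:=\|n^{-s}\|_\M$ is non-increasing and submultiplicative, with $\mu_1=1$. The limit $\sigma=\sigma_X:=-\lim_n\log\mu_n/\log n$ exists in $[0,\infty)$, and $\mu_n\ge n^{-\sigma}$ for all $n$.
\end{proposition}

\begin{proof}
Monotonicity follows from \eqref{mono}, and submultiplicativity is clear. By \eqref{poly}, $\mu_n\ge\|n^{-s}\|/\|\mathbf 1\|\gtrsim n^{-K}$. If $n\ge2$ and $n^k\le N<n^{k+1}$, then $\mu_N\le\mu_n^k$. Thus $\limsup_N\log\mu_N/\log N\le\log\mu_n/\log n$ for every $n\geq2$. So the limit exists and equals the infimum of these quotients.
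\end{proof}

\begin{example}\label{exw}
For $1\le p<\infty$ and a positive weight $w$, the space $\h(ces_p(w))$ has norm $\|f\|^p=\sum_nw_n(S_f(n)/n)^p$. Put $W(m):=\sum_{n\ge m}w_nn^{-p}$. The standing assumptions say that $W(1)<\infty$ and $W(m)\gtrsim m^{-K}$ for some $K$. Writing $S_g(n)^p=\sum_{m\le n}c_m$ with $c_m\ge0$, we get $\|n^{-s}g\|^p=\sum_mc_mW(nm)$. Therefore
\begin{equation}\label{muW}
\mu_n^p=\sup_{m\ge1}\frac{W(nm)}{W(m)}.
\end{equation}
Suppose that $p>1$, $w$ is non-increasing and $w_n=n^{-o(1)}$. Grouping terms $n$ at a time gives $W(nm)\le n^{1-p}W(m)$, while $W(n)\ge n^{1-p-o(1)}$. So $\sigma=1/q$ and $\mu_n=n^{-1/q}$.
\end{example}

\begin{example}\label{exri}
Let $X$ be rearrangement invariant, with $\Ce$ bounded on $X$. Let $D_n$ be the operator which repeats every entry $n$ times, so that $\overline\alpha_X=\lim\log\|D_n\|/\log n$ is the upper Boyd index. If $k\ge n$ and $i=\lfloor k/n\rfloor$, then $S_{n^{-s}g}(k)/k=(i/k)S_g(i)/i$ and $1/(2n)\le i/k\le1/n$. Hence, for $g$ with coefficients $b\ge0$,
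\begin{equation}\label{ri}
\tfrac1{2n}\|D_n\Ce b\|_X\le\|n^{-s}g\|\le\tfrac1n\|D_n\Ce b\|_X.
\end{equation}
The norm of $D_n$ can be tested on non-increasing $b\ge0$, and for these $b\le\Ce b$. It follows that $\mu_n\asymp\|D_n\|/n$ and $\sigma=1-\overline\alpha_X$.
\end{example}

Positive multipliers reduce to ordinary convolution. Let $E$ be the Banach lattice of real sequences $A=(A_j)_{j\ge0}$ with $\|A\|_E:=\|\sum A_j2^{-js}\|<\infty$. Let $V$ be the forward shift on $E$, so that $\sum A_jV^j$ is convolution with $A$.

\begin{proposition}\label{block}
{\rm(a)} If $f\ge0$ has block sums $A_j$, then
\[
\|4^{-s}f\|_\M\le\Big\|\sum_jA_jV^j\Big\|_{E\to E}\le\|f\|_\M.
\]
{\rm(b)} If $X$ is superreflexive and $\sigma>0$, then $E$ is superreflexive.
\end{proposition}

\begin{proof}
(a) The series $f^\uparrow:=\sum A_j2^{-js}$ satisfies $2^{-s}f\prec f^\uparrow\prec f$. The second inequality follows from \eqref{mono}. For the first, note that $4^{-s}fg\prec f^\uparrow g^\uparrow$ and $\|g^\uparrow\|\le\|g\|$ when $g\ge0$.

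(b) Choose $d$ with $\mu_{2^d}\le1/2$. Put $k(n)=\lfloor\log_2n\rfloor$ and $\Theta_iA:=(A_{k(n)-i}/n)_{n\ge1}$, where $A_j=0$ for $j<0$. For $h=\sum A_j2^{-js}$ with $A\in E$,
\[
S_h(n)=S_{2^{-ds}h}(n)+\sum_{i=0}^{d-1}|A_{k(n)-i}|.
\]
Thus $\max_{i<d}\|\Theta_iA\|_X\le\|A\|_E\le\frac12\|A\|_E+\sum_{i<d}\|\Theta_iA\|_X$, and $E$ embeds isomorphically in $X^d$.
\end{proof}

\section{The multiplier algebra of $\h(\Ce X)$}\label{S4}

We begin by removing the large primes from a multiplier.

\begin{lemma}\label{proj}
Let $f\in\M$, and let $f_N$ be the sum of the terms of $f$ with $N$-smooth index. Then $\|f_N\|_\M\le\|f\|_\M$.
\end{lemma}

\begin{proof}
Let $\chi$ be the random completely multiplicative function with $\chi(\ell)=1$ for $\ell\le N$, and with $\chi(\ell)$ independent and uniform on the unit circle for $\ell>N$. Put $f_\chi=\sum a_n\chi(n)n^{-s}$. Since $f_\chi g=(fg_{\overline\chi})_\chi$, we have $\|f_\chi g\|\le\|f\|_\M\|g\|$. Coefficientwise, $f_Ng=\E(f_\chi g)$, so Lemma \ref{aver} applies.
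\end{proof}

No almost extremal test function is available in a general lattice, so we argue by iteration. There is no cancellation in $f_Ng$ when $g$ is supported on the residue class $1$ modulo $N!$. The product leaves this class, but we can round its indices up to return to it, and multiply again. The rounding errors are additive, and their total effect is bounded independently of the number of steps. Taking roots then removes all constants.

\begin{theorem}\label{main}
For every $X$ and every Dirichlet series $f=\sum a_nn^{-s}$,
\begin{equation}\label{sandwich}
\sum_{n=1}^\infty|a_n|n^{-\sigma}\le\|f\|_\M\le\sum_{n=1}^\infty|a_n|\mu_n .
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\A^r\subseteq\M$ for all $r<\sigma$, and $\M\subseteq\A^r$ if and only if $r\ge\sigma$.
\item[(b)] $\M=\A^\sigma$ if and only if $\mu_n=O(n^{-\sigma})$. The norms are equal if and only if $\mu_n=n^{-\sigma}$ for all $n$.
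\end{itemize}
\end{theorem}

\begin{proof}
The right-hand inequality is the triangle inequality. For the left-hand one, let $f\in\M$, fix $N\ge2$, and put
\[
P:=\sum_{n\le N}|a_n|n^{-s},\qquad Q:=N!,\qquad \mathcal R:=\{m\in\N:m\equiv1 \bmod Q\}.
\]
Let $g=\sum b_mm^{-s}\ge0$ be supported on $\mathcal R$. An integer is in at most one way the product of an $N$-smooth integer $n$ and some $m\in\mathcal R$. The corresponding coefficient of $f_Ng$ is therefore $a_nb_m$. Hence $Pg\prec f_Ng$, and Lemma \ref{proj} gives
\begin{equation}\label{onestep}
\|Pg\|\le\|f\|_\M\|g\|.
\end{equation}

Let $\rho(m)$ be the least element of $\mathcal R$ which is at least $m$, so that $m\le\rho(m)<m+Q$. Now take any $g=\sum b_mm^{-s}\ge0$ and write $\rho g:=\sum b_m\rho(m)^{-s}$. Note that $\rho g\prec g$. Define $g_0:=\rho g$ and $g_k:=\rho(Pg_{k-1})$. By \eqref{onestep}, $\|g_k\|\le\|f\|_\M^k\|g\|$. Explicitly,
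\[
g_k=\sum_{m\ge1}\ \sum_{n_1,\dots,n_k\le N}b_m|a_{n_1}\cdots a_{n_k}|\,m_k^{-s},
\]
where $m_0=\rho(m)$ and $m_i=\rho(n_im_{i-1})$. We claim that
\[
m_i+Q\le n_i(m_{i-1}+Q).
\]
If $n_i=1$, then $m_i=m_{i-1}$. If $n_i\ge2$, the left-hand side is at most $n_im_{i-1}+2Q$. This proves the claim. Consequently $m_k\le D\,n_1\cdots n_km$ with $D:=2Q+1$. Thus $D^{-s}P^kg\prec g_k$, and so
\begin{equation}\label{power}
\|D^{-s}P^k\|_\M\le\|f\|_\M^k,\qquad k\ge1.
\end{equation}

Let $h\ge0$ be a Dirichlet polynomial supported in $[1,M]$. Since $S_h(2^j)2^{-js}\prec h$, \eqref{mono} and Proposition \ref{index} give $2^{-j\sigma}S_h(2^j)\le\|h\|_\M$. Summing over the blocks which meet $[1,M]$,
\[
h(\sigma)\le2^\sigma(2+\log_2M)\|h\|_\M.
\]
For $h=D^{-s}P^k$ this yields, by \eqref{power},
\[
D^{-\sigma}P(\sigma)^k\le2^\sigma\big(2+\log_2(DN^k)\big)\|f\|_\M^k.
\]
Take $k$-th roots and let $k\to\infty$ to get $P(\sigma)\le\|f\|_\M$. Letting $N\to\infty$ proves \eqref{sandwich}.

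By the closed graph theorem, $\M\subseteq\A^r$ forces $n^{-r}\lesssim\mu_n$, and $\A^r\subseteq\M$ forces $\mu_n\lesssim n^{-r}$. Together with \eqref{sandwich} and $\mu_n=n^{-\sigma+o(1)}$, this gives (a) and (b).
\end{proof}

Next we ask when the upper bound in \eqref{sandwich} has the right order. The answer comes from a lemma on Banach lattices.

\begin{lemma}\label{lattice}
Let $U$ be a lattice homomorphism on a superreflexive real Banach lattice $E$. Let $(\beta_t)_{t\ge0}$ satisfy $\beta_t\ge1$, $\beta_{t+u}\le\beta_t\beta_u$, $\beta_t^{1/t}\to1$ and $\|U^t\|\le\beta_t$. Suppose that, for some $c>0$,
\begin{equation}\label{l1}
\Big\|\sum_tA_tU^t\Big\|\ge c\sum_tA_t\beta_{t+2}
\end{equation}
for all finitely supported $A\ge0$. Then $(\beta_t)$ is bounded.
\end{lemma}

\begin{proof}
Put $G(r):=\sum_t\beta_tr^t$ for $0<r<1$. Suppose first that $(1-r)G(r)$ is bounded. Taking $r=T/(T+1)$ shows that the averages $\frac1{T+1}\sum_{t\le T}\beta_t$ are bounded. Averaging the inequality $\sqrt{\beta_T}\le(\beta_t+\beta_{T-t})/2$ over $0\le t\le T$ then proves the lemma.

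Otherwise there are $r_i\to1$ with $(1-r_i)G(r_i)\to\infty$ and $G(r_i)\ge2(\beta_0+\beta_1)$. We derive a contradiction. The operators
\[
R_i:=\frac1{G(r_i)}\sum_{t\ge0}r_i^tU^t
\]
are positive contractions. By positivity, \eqref{l1} extends to these infinite sums. Since $\sum_tr^t\beta_{t+2}\ge G(r)-\beta_0-\beta_1$, every convex combination of the $R_i$ has norm at least $c/2$.

Let $\mathcal K$ be the closure in $[0,1]^\N$ of the set of sequences $(\varphi(R_ix))_i$, where $x$ and $\varphi$ are positive elements of the unit balls of $E$ and $E^*$. Every convex combination of the coordinate functions has norm at least $c/2$ in $C(\mathcal K)$. By Mazur's theorem these functions are not weakly null. By dominated convergence they are not pointwise null. So some point of $\mathcal K$ does not tend to zero.

Choose pairs $(x_n,\varphi_n)$ which approximate this point. They define a vector $x\ge0$ in an ultrapower of $E$, and a functional $\varphi$ on it, with $\limsup_i\varphi(R_ix)>0$; we keep the names of the induced operators. The ultrapower is reflexive, so along a subsequence $R_ix$ converges weakly to some $y\ge0$, $y\ne0$. From $r_iUR_ix=R_ix-x/G(r_i)$ we obtain $Uy=y$.

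By order continuity, $x':=\lim_k(x\wedge ky)$ exists in norm. The vector $x'':=x-x'\ge0$ is disjoint from $y$, because $(x-x\wedge ky)\wedge y=x\wedge(k+1)y-x\wedge ky\to0$. For every $k$,
\[
\|R_ix'\|\le\|x'-x\wedge ky\|+\frac{k\|y\|}{(1-r_i)G(r_i)},
\]
so $R_ix'\to0$. Hence $y$ is the weak limit of $R_ix''$ along the subsequence. But $U^tx''\wedge y=U^t(x''\wedge y)=0$ for all $t$. Thus every $R_ix''$ lies in the closed subspace of vectors disjoint from $y$, and so does $y$. This gives $y=0$, a contradiction.
\end{proof}

\begin{theorem}\label{rigid}
For superreflexive $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $\M=\A(\nu)$ for some positive sequence $\nu$.
\item[(ii)] $\M=\A^\sigma$.
\item[(iii)] $\mu_n=O(n^{-\sigma})$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, only (i)$\Rightarrow$(iii) needs proof. This is trivial if $\sigma=0$, so let $\sigma>0$. The closed graph theorem gives $\|f\|_\M\asymp\sum|a_n|\nu_n$, and hence $\nu_n\asymp\mu_n$. On the lattice $E$ of Proposition \ref{block}, which is superreflexive, put $U:=2^\sigma V$ and $\beta_t:=2^{t\sigma}\mu_{2^t}$. For finitely supported $A\ge0$, Proposition \ref{block}(a) gives
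\[
\Big\|\sum_tA_tU^t\Big\|\ge\Big\|\sum_tA_t2^{t\sigma}2^{-(t+2)s}\Big\|_\M\gtrsim\sum_tA_t\beta_{t+2}.
\]
The other hypotheses of Lemma \ref{lattice} follow from Propositions \ref{index} and \ref{block}(a). Thus $\mu_{2^t}\lesssim2^{-t\sigma}$, and (iii) follows because $(\mu_n)$ is monotone.
\end{proof}

Examples \ref{exw} and \ref{exri} make these results explicit.

\begin{corollary}\label{cor}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] $\M(\h(ces_p(w)))$ is a weighted Wiener space if and only if
\[
W(nm)\lesssim n^{-p\sigma}W(m),\qquad n,m\ge1,
\]
and then it is $\A^\sigma$. It is isometrically $\A^{1/q}$ whenever $w$ is non-increasing and $w_n=n^{-o(1)}$.
\item[(b)] If $X$ is rearrangement invariant and $\Ce$ is bounded on $X$, then $\M\subseteq\A^{1-\overline\alpha_X}$, with equality if and only if $\|D_n\|=O(n^{\overline\alpha_X})$. In particular, $\M=\A^{1/q}$ for all the Lorentz spaces $X=\ell^{p,r}$, $1\le r\le\infty$.
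\end{itemize}
\end{corollary}

\begin{remark}
Superreflexivity cannot be omitted from Theorem \ref{rigid}. For $p=1$ and $w_n=n^{-1}\log(en)$ we have $\h(ces_1(w))=\A(W)$ with $W(n)\asymp n^{-1}\log(en)$. This space is an algebra, so $\M=\A(W)$. However, $\sigma=1$ and $\M\ne\A^1$.
\end{remark}

\section{Further facts on multipliers: the failure of solidity}\label{S5}

We first bound the effect of the arguments of the coefficients. Put $\LL(n):=\log\log(n+15)\ge1$ and
\[
f^{[\kappa]}:=\sum_{n}|a_n|\LL(n)^{-\kappa}n^{-s}.
\]
For $j\ge0$, let $\ell_j$ be a uniformly chosen prime in $I_{j+1}$ and let $\varepsilon_j$ be a random sign, all independent. Given $g\ge0$ with block sums $B_j$, and a non-empty set $\Gamma$ of non-negative integers, define
\[
g_\Gamma:=\sum_{j\in\Gamma}\varepsilon_jB_j\ell_j^{-s},\qquad
\lambda_\Gamma(k):=1+\sum_{j\in\Gamma}\mathbb P(\ell_j\mid k).
\]
Note that $g_\Gamma\prec g$, and that $\lambda_\Gamma\le2$ if $\Gamma$ is a singleton. By Chebyshev's estimate, $\lambda_\Gamma(k)-1$ is at most an absolute constant times the sum of $\log\ell/\ell$ over the primes $\ell\mid k$ with $\ell>2^{\min\Gamma}$. Since $\sum_{\ell\mid k}\log\ell\le\log k$, we get the first of the bounds
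\begin{equation}\label{lambda}
\lambda_\Gamma(k)\lesssim1+2^{-\min\Gamma}\log k,\qquad\lambda_\Gamma(k)\lesssim\LL(k).
\end{equation}
For the second, split the sum at $\ell=\log(k+15)$ and apply Mertens' estimate to the smaller primes.

\begin{lemma}\label{random}
For every $f=\sum a_kk^{-s}$ and $x\geq1$, with an absolute constant,
\[
\sum_{j\in\Gamma}B_j\sum_{k\le x/2^{j+1}}\frac{|a_k|}{\lambda_\Gamma(k)^{1/2}}\lesssim\E S_{fg_\Gamma}(x).
\]
\end{lemma}

\begin{proof}
Fix the primes $\ell_j$ and let $v(n):=\#\{j\in\Gamma:\ell_j\mid n\}$. The $n$-th coefficient of $fg_\Gamma$ is the sum of the $v(n)$ terms $\varepsilon_jB_ja_{n/\ell_j}$. By the Khintchine and Cauchy--Schwarz inequalities, the mean of its modulus over the signs is at least a constant times $v(n)^{-1/2}\sum_{j\in\Gamma,\,\ell_j\mid n}B_j|a_{n/\ell_j}|$ when $v(n)\geq1$. Sum over $n=k\ell_j\le x$, using $\ell_j\le2^{j+1}$ and $v(k\ell_j)\le1+v(k)$:
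\[
\E_\varepsilon S_{fg_\Gamma}(x)\gtrsim\sum_{j\in\Gamma}B_j\sum_{k\le x/2^{j+1}}|a_k|(1+v(k))^{-1/2}.
\]
Now average over the primes. Jensen's inequality gives $\E(1+v(k))^{-1/2}\ge\lambda_\Gamma(k)^{-1/2}$.
\end{proof}

\begin{theorem}\label{loglog}
{\rm(a)} There is an absolute constant $c>0$ such that, for every $X$ and every $f$,
\[
c\,\|4^{-s}f^{[1/2]}\|_\M\le\|f\|_\M\le\|f^*\|_\M.
\]
{\rm(b)} For $\h(ces_p(w))$ with $1<p<\infty$, also $\|4^{-s}f^{[1/q]}\|_\M\lesssim\|f\|_\M$.
\end{theorem}

\begin{proof}
The right-hand inequality in (a) is \eqref{mono}. Let $f\in\M$ and $g\ge0$. Since $4m\ge2^{j+1}$ for $m\in I_j$,
\begin{equation}\label{pairs}
S_{4^{-s}f^{[\kappa]}g}(x)\le\sum_{j\ge0}B_j\sum_{k\le x/2^{j+1}}|a_k|\LL(k)^{-\kappa}.
\end{equation}

(a) Take $\kappa=1/2$ and $\Gamma=\{0,1,\dots\}$. By \eqref{lambda} and Lemma \ref{random}, the right-hand side of \eqref{pairs} is $\lesssim\E S_{fg_\Gamma}(x)$. As $\|fg_\Gamma\|\le\|f\|_\M\|g\|$, Lemma \ref{aver} concludes the proof.

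(b) If $\sigma=0$, then $\M=\A^0$ by Theorem \ref{main} and the claim is clear. Let $\sigma>0$. Let $\mathcal G$ consist of the singletons $\{j\}$, $j\ge0$, and the integer intervals $[2^l,2^{l+1})$, $l\ge1$. Put
\[
\Phi(x):=\Big(\sum_{\Gamma\in\mathcal G}\E\,S_{fg_\Gamma}(x)^p\Big)^{1/p}.
\]
Each $j$ lies in at most two members of $\mathcal G$, so $\sum_\Gamma S_{g_\Gamma}^p\le2S_g^p$. Therefore
\begin{equation}\label{Phi}
\sum_nw_n(\Phi(n)/n)^p\le\|f\|_\M^p\sum_{\Gamma\in\mathcal G}\E\|g_\Gamma\|^p\le2\|f\|_\M^p\|g\|^p.
\end{equation}

The left-hand side of \eqref{pairs} vanishes for $x<4$, so fix $x=2^t\ge4$. Call $\Gamma\in\mathcal G$ \emph{good} if it is a singleton or $2^{\min\Gamma}\ge t$. For good $\Gamma$ and $k\le x$, \eqref{lambda} gives $\lambda_\Gamma(k)\lesssim1$. If a set $\Delta$ of indices is covered by $M$ good sets, Lemma \ref{random} and H\"older's inequality thus give
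\[
\sum_{j\in\Delta}B_j\sum_{k\le x/2^{j+1}}|a_k|\lesssim M^{1/q}\Phi(x).
\]
Use singletons for $j<2\log_2t$ and intervals for the larger $j$. In this way $[0,t]$ is covered by $O(\log t)$ good sets, and $[t/2,t]$ by $O(1)$ good sets.

Now take $\kappa=1/q$ in \eqref{pairs}. The terms with $j\ge t/2$ contribute $O(\Phi(x))$. So do the terms with $k\ge2^{\sqrt t}$, since for them $\LL(k)\gtrsim\log t$. By Theorem \ref{main}, the remaining terms contribute at most
\[
S_f(2^{\sqrt t})S_g(\sqrt x)\le2^{\sigma\sqrt t}\|f\|_\M S_g(\sqrt x)
\le\|f\|_\M\sum_{i\ge1}2^{\sigma\sqrt{2i+2}}S_{2^{-is}g}(x).
\]
For the last step, consider the index $i$ with $4^i\le x<4^{i+1}$. Since $\sigma>0$, the series $\sum_i2^{\sigma\sqrt{2i+2}}\mu_{2^i}$ converges. Together with \eqref{Phi}, this proves (b).
\end{proof}

\begin{remark}\label{doubling}
The monomial $4^{-s}$ can be omitted in Theorem \ref{loglog} and Proposition \ref{block} whenever $\|g\|\lesssim\|2^{-s}g\|$ for all $g$. This holds for every rearrangement invariant $X$, because $S_{2^{-s}g}(2n)=S_g(n)$. It holds for $ces_p(w)$ when $W(m)\lesssim W(2m)$. Also, the proof of (a) allows $\LL(n)$ to be replaced by $1+\sum_{\ell\mid n}\log\ell/\ell$.
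\end{remark}

We now show that these losses do occur. For the rest of the paper, $1<p<\infty$ and $(\omega_j)_{j\ge0}$ is a non-decreasing sequence with
\begin{equation}\label{H}
\omega_0=1,\qquad\omega_{j+t}\lesssim(1+t)^b\omega_j\quad\text{for some }b.
\end{equation}
We work in $\h(ces_p(w))$, where $w_n=\omega_j^p$ for $n\in I_j$. If $g=\sum b_mm^{1/q}m^{-s}$, we call $B_j:=\sum_{m\in I_j}|b_m|$ its \emph{normalized block sums}. The normalized coefficients $b_m$ still multiply by Dirichlet convolution. We have
\begin{equation}\label{blocknorm}
\|g\|\asymp\|(\omega_jB_j)_j\|_{\ell^p}.
\end{equation}
Indeed, the lower bound holds because $S_g\gtrsim2^{j/q}B_j$ on $I_{j+1}$. The upper bound follows from Young's inequality and
\[
\omega_j2^{-j/q}S_g(2^j)\lesssim\sum_{i\le j}2^{-(j-i)/q}(1+j-i)^b\,\omega_iB_i .
\]
In particular, the condition in Remark \ref{doubling} is satisfied. Define
\[
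\kappa:=\min\Big\{\frac12,\frac1q\Big\},\qquad
\frac1r:=1-\kappa-\frac1p,\qquad
H_u(J):=\big\|(1/\omega_j)_{j=0}^J\big\|_{\ell^u}.
\]
Thus $r=\infty$ for $p\le2$, and $1/r=1/2-1/p$ for $p>2$. In both cases $r>q$.

The next construction places random signs on a set of smooth numbers which is barely enlarged by multiplication by small integers.

\begin{lemma}\label{cancel}
Let $2\le J\le K$ and $K\ge6$ be integers. There are an integer $T\in[8^K,2\cdot8^K]$ and a Dirichlet polynomial $f$, supported in $(2^T,2^{T+J}]$, such that
\begin{align*}
\|f\|_\M&\lesssim\omega_{T+2K}J^{1/p}H_r(J)+J\sup_{j>K}\frac{\omega_{j+T+J}}{\omega_j},\\
\|f^*\|_\M&\gtrsim\omega_TJ^{1/p}H_q(J).
\end{align*}
The constants depend only on $p$ and on the constants in \eqref{H}.
\end{lemma}

\begin{proof}
Let $y=2^K$, and let $\Psi_j$ be the number of $y$-smooth integers in $I_j$. It equals the number of odd $y$-smooth integers up to $2^j$. Hence $\Psi_j$ is non-decreasing and $j/2\le\Psi_j\le(j+1)^y$, the lower bound coming from the powers of $3$. Consider the points $y^3+2Ki<2y^3$, for $0\le i\le y^2$. If $\Psi_j$ more than doubled from each point to the next, we would get $2^{y^2}\le(2y^3)^y$, which is false. So there is $T\in[y^3,2y^3]$ with
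\[
y^3/2\le\Psi:=\Psi_T\le\Psi_t\le2\Psi,\qquad T\le t\le T+2K.
\]

Let $F$ be the set of $y$-smooth integers in $(2^T,2^{T+J}]$. Take independent random signs $\eta_k$ for $k\in F$, and put $\eta_k=0$ for all other rational $k$. For $T<t\le T+2K$ and $m\le y$, the vector $u^t_m:=(\eta_{n/m})_{n\in I_t}$ is supported on the at most $2\Psi$ smooth integers of $I_t$. If $m\ne m'$, different $n$ give different pairs $\{n/m,n/m'\}$. Therefore $\E\langle u^t_m,u^t_{m'}\rangle^2\le2\Psi$, and we can fix the signs so that
\[
\sum_t\sum_{m\ne m'}\langle u^t_m,u^t_{m'}\rangle^2\le4Ky^2\Psi\le\Psi^2.
\]
Each Gram matrix $(\langle u^t_m,u^t_{m'}\rangle)_{m,m'}$ then has norm at most $3\Psi$. By Cauchy--Schwarz, for any scalars $b_m$,
\begin{equation}\label{gram}
\Big\|\sum_{m\le y}b_mu^t_m\Big\|_{\ell^1}\le\sqrt6\,\Psi\Big(\sum_{m\le y}|b_m|^2\Big)^{1/2}.
\end{equation}

Set $f:=\Psi^{-1}\sum_{k\in F}\eta_kk^{1/q}k^{-s}$. Let $B_j$ and $C_t$ be the normalized block sums of $g$ and $fg$. An index $m\in I_j$ contributes to $C_t$ only if $j\in\Delta_t:=\{j\ge0:0\le t-T-j\le J\}$. We treat separately the parts of $g$ supported on $m\le y$ and on $m>y$.

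If $g$ is supported on $m\le y$, then $C_t=0$ unless $T<t\le T+2K$. By \eqref{gram}, H\"older's inequality and the monotonicity of $\omega$,
\[
C_t\lesssim\Big(\sum_{j\in\Delta_t}B_j^2\Big)^{1/2}\le H_r(J)\Big(\sum_{j\in\Delta_t}(\omega_jB_j)^p\Big)^{1/p}.
\]
Each $j$ lies in $J+1$ of the sets $\Delta_t$, so \eqref{blocknorm} gives $\|fg\|\lesssim\omega_{T+2K}J^{1/p}H_r(J)\|g\|$.

Suppose $g$ is supported on $m>y$. For given $m$ and $t$, the $k\in F$ with $km\in I_t$ lie in at most two blocks, so $C_t\le4\sum_{j\in\Delta_t}B_j$. Young's inequality gives the second term in the bound for $\|f\|_\M$.

Finally, test $f^*$ on $g=\sum_{j\le J/2}\omega_j^{-q}2^{j/q}2^{-js}$, and put $Z:=\sum_{j\le J/2}\omega_j^{-q}$. Then $\|g\|\asymp Z^{1/p}$. For $T+J/2<t\le T+J$, the $t$-th normalized block sum of $f^*g$ is $\sum_{j\le J/2}\omega_j^{-q}\Psi_{t-j}/\Psi\ge Z$. Hence $\|f^*\|_\M\gtrsim\omega_TJ^{1/p}Z^{1/q}$. Since $\omega$ is non-decreasing, $Z\ge H_q(J)^q/2$.
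\end{proof}

We also need a standard consequence of the closed graph theorem. Let $\gamma_n\ge0$, and suppose that $\sum\gamma_n|a_n|n^{-s}\in\M$ whenever $f=\sum a_nn^{-s}\in\M$. By \eqref{mono}, the bilinear map $(u,f)\mapsto\sum u_n\gamma_na_nn^{-s}$ sends $\ell^\infty\times\M$ into $\M$. It is separately continuous, hence bounded, and so
\begin{equation}\label{cg}
\Big\|\sum_n\gamma_n|a_n|n^{-s}\Big\|_\M\lesssim\|f\|_\M .
\end{equation}

\begin{theorem}\label{three}
Let $\omega$ be non-decreasing, with $\omega_0=1$ and $\omega_{2j}\lesssim\omega_j$.
\begin{itemize}
\item[(a)] If $\omega$ is bounded, then $\M=\A^{1/q}$.
\item[(b)] If $\omega$ is unbounded and $\sum\omega_j^{-q}=\infty$, there is $f\in\M$ with $f^*\notin\M$.
\item[(c)] If $\sum\omega_j^{-q}<\infty$, then $\M=\h(ces_p(w))$.
\end{itemize}
\end{theorem}

\begin{proof}
The hypothesis implies \eqref{H}. In case (a) the norm is equivalent to that of $\h(ces_p)$.

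(b) In Lemma \ref{cancel} we have $\omega_{T+2K}\lesssim\omega_T$. For $j>K$ we have $\omega_{j+T+J}\lesssim\max\{\omega_j,\omega_T\}$, so the supremum is $\lesssim\omega_T/\omega_K$. Also $H_r(J)\le H_q(J)^{q/r}$, because $\omega_j\ge1$. Thus
\[
\frac{\|f\|_\M}{\|f^*\|_\M}\lesssim H_q(J)^{q/r-1}+\frac{J^{1/q}}{\omega_K}.
\]
The right-hand side is arbitrarily small if we choose first $J$ and then $K$ large. Hence \eqref{cg} fails for $\gamma_n=1$.

(c) This is the classical argument for weighted convolution algebras. The normalized block sums of $f$, $g$ and $fg$ satisfy $C_t\le\sum_{i+j\in\{t,t+1\}}A_iB_j$, and $\omega_{i+j}\lesssim\omega_i+\omega_j$. Therefore
\[
\|\omega C\|_{\ell^p}\lesssim\|\omega A\|_{\ell^p}\|B\|_{\ell^1}+\|A\|_{\ell^1}\|\omega B\|_{\ell^p}
\le2\|1/\omega\|_{\ell^q}\|\omega A\|_{\ell^p}\|\omega B\|_{\ell^p}.
\]
By \eqref{blocknorm} the space is an algebra, and it contains $\mathbf 1$.
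\end{proof}

For $\alpha>0$, the weight $(\log en)^\alpha$ is equivalent to the one given by $\omega_j=(1+j)^{\alpha/p}$. For $\alpha\le0$ it is covered by Corollary \ref{cor}(a). This gives the three regimes stated in the Introduction.

Our last result shows that Theorem \ref{loglog} is optimal for every $p$. Taking $p=2$ shows that its part (a) is optimal even when $X$ is a Hilbert space.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $\kappa=\min\{1/2,1/q\}$. Let $\gamma_n\ge0$ satisfy $\gamma_n\LL(n)^\kappa\to\infty$. Then there are a weight $w$ and a multiplier $\sum a_nn^{-s}$ of $\h(ces_p(w))$ such that neither $\sum\gamma_n|a_n|n^{-s}$ nor its product with $4^{-s}$ is a multiplier.
\end{theorem}

\begin{proof}
Put $J_0=0$ and $\Omega_1=1$. For $i\ge1$, choose an integer $J_i\ge\max\{6,\Omega_i^2,2^{14J_{i-1}}\}$ so large that
\[
\gamma_n\LL(n)^\kappa\ge i\,\Omega_i\qquad\text{for all }n\ge J_i,
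\]
and put $\Omega_{i+1}:=\Omega_iJ_i^\kappa$. Let $\omega_j=\Omega_i$ for $2J_{i-1}\le j\le J_i$, and let $\omega$ be affine on each interval $[J_i,2J_i]$. Its increments on that interval are at most $\Omega_iJ_i^{-1/2}\le1$. Hence $\omega_{j+t}\le(1+t)\omega_j$, which is \eqref{H}. Moreover, $\omega_{j+1}/\omega_j\le1+J_{i+1}^{-1/2}$ for all $j\ge2J_i$.

Apply Lemma \ref{cancel} with $J=J_i$ and $K=2J$, obtaining $T$ and $f=\sum a_nn^{-s}$. Since $T+2K\le2^{7J}\le J_{i+1}^{1/2}$, we have $\omega_T=\omega_{T+2K}=\Omega_{i+1}$, and the supremum in the lemma is at most $e$. Also $H_r(J)\le(J+1)^{1/r}$ and $H_q(J)\ge J^{1/q}/\Omega_i$. Thus
\[
\|f\|_\M\lesssim\Omega_{i+1}J^{1-\kappa}+J\le2\Omega_iJ,\qquad
\|f^*\|_\M\gtrsim\frac{\Omega_{i+1}J}{\Omega_i}=J^{1+\kappa}.
\]
On the support of $f$ we have $n\ge J$ and $\LL(n)\lesssim J$, so $\gamma_n\gtrsim i\,\Omega_iJ^{-\kappa}$. By \eqref{mono},
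\[
\Big\|\sum_n\gamma_n|a_n|n^{-s}\Big\|_\M\gtrsim i\,\Omega_iJ\gtrsim i\,\|f\|_\M .
\]
As $i$ is arbitrary, \eqref{cg} fails, and the required multiplier exists. The factor $4^{-s}$ makes no difference, because $\|4^{-s}g\|\asymp\|g\|$ by \eqref{H} and \eqref{blocknorm}.
\end{proof}

\end{document}
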